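\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\Dim}{\noindent{\it Proof.\ }}
\newcommand{\cvd}{\hfill$\Box$\medskip}

\title[Quantum hyperbolic invariants of cusped manifolds]{A short construction of the quantum hyperbolic invariants of cusped manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

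\begin{document}

\begin{abstract}
Baseilhac and Benedetti proved that the quantum hyperbolic invariants of a one-cusped hyperbolic $3$-manifold form regular functions on an $N^2$-fold covering of a Zariski open subset of the geometric component of its augmented character variety. We give a short proof. Each tetrahedral tensor is specified by a two-term recursion and by the value of one determinant. With this normalization the state sums need no branching of any kind and no sign correction, and they are defined up to $N$-th roots of unity for all odd $N$ and all weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum hyperbolic invariants (QHI) were introduced by Baseilhac and Benedetti in \cite{Top,GT,AGT} as state sums over branched triangulations. For a cusped manifold $M$ these papers provide one invariant $\Hh_N(M)\in\C/\mu_{2N}$ for each odd $N\geq 3$, attached to the hyperbolic holonomy. The main theorem of \cite{BB} extends it to a family over the geometric component of the character variety, and removes its sign ambiguity in many cases. We prove that theorem anew, with the following simplifications.

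\smallskip
{\bf No branchings and no sign correction:} We normalize each tetrahedral tensor by prescribing a determinant. Its tetrahedral symmetry then holds with no sign. This replaces the weak branchings, the calculus of $\Nn$-graphs and the spin-theoretic sign correction of \cite{BB}.

\smallskip
{\bf Changes of decoration:} Independence of flattenings and charges is checked on a fixed triangulation, by a cancellation around each edge. No sequence of moves is used.

\smallskip
{\bf Changes of triangulation:} We connect subdivisions of the Epstein--Penner decomposition by explicit $2\leftrightarrow 3$ moves inside its cells, where no degeneration can occur. Only one five-term identity is needed.

\smallskip
{\bf The open set:} The cross-ratios are treated as functions of the character. This makes rich components, Dehn filling and volume rigidity unnecessary.

\subsection{QHI of cusped manifold patterns}
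A {\it cusped manifold} $M$ is an oriented complete hyperbolic $3$-manifold of finite volume with one cusp. It is the interior of a compact manifold $V$; let $i:\partial V\to V$ be the inclusion. Consider the pairs $(r,\xi)$, where $r:\pi_1(V)\to PSL(2,\C)$ is a representation and $\xi\in\C\mathbb{P}^1$ is fixed by $r(\pi_1(\partial V))$. Their algebro-geometric quotient by $PSL(2,\C)$ is the variety $X(M)$ of {\it augmented characters}. The curve $X_0(M)$ is its irreducible component through the hyperbolic holonomy $\rho_{\rm hyp}$. The peripheral group acts on $\C\mathbb{P}^1\setminus\{\xi\}$ by affine maps, whose linear parts form a class $\hol_\rho\in H^1(\partial V;\C^*)$.

Following \cite{BB}, a {\it pattern} $(V,\rho,(h,k))$ consists of a point $\rho\in X(M)$ and of two {\it weights}
$$(h_c,k_c)\in H^1(V;\Z/2)\times H^1(\partial V;\Z),\qquad (h_f,k_f)\in H^1(V;\Z/2)\times H^1(\partial V;\C),$$
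such that $k_c=i^*h_c$ mod $2$ and $e^{k_f}=(-1)^{i^*h_f}\hol_\rho$.

\begin{teo}\label{main}
For every cusped manifold $M$ there is a canonical Zariski open subset $\Omega(M)$ of $X_0(M)$, containing $\rho_{\rm hyp}$, such that the following holds for every odd $N\geq3$.

\smallskip
(1) Every pattern with $\rho\in\Omega(M)$ has an invariant $\Hh_N(V,\rho,(h,k))\in\C/\mu_N$, computed by the state sums of Definition \ref{defSS}. The class of $\Hh_N(V,\rho_{\rm hyp},(0,0))$ in $\C/\mu_{2N}$ is $\Hh_N(M)$.

\smallskip
(2) For fixed $h_f,h_c,k_c$, these invariants define a regular function $\tilde\Omega(M)_N\to\C/\mu_N$ on the $(\Z/N)^2$-covering
$$\tilde\Omega(M)_N=\{(\rho,\kappa)\in\Omega(M)\times H^1(\partial V;\C^*)\ :\ \kappa^N=\hol_\rho\}.$$
\end{teo}

{\bf Comments:}

{\bf a)} Reduction modulo $\mu_{2N}$ gives parts (1) and (2) of \cite[Theorem 1.1]{BB}. Part (3) of that theorem is the statement modulo $\mu_N$, under the assumption that $N\equiv1$ mod $4$ or $h_c=0$. Here no such assumption is made.

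{\bf b)} A function with values in $\C/\mu_N$ is called regular if its $N$-th power is regular. The point of $\tilde\Omega(M)_N$ associated with a pattern is given by \eqref{kappa}.

{\bf c)} The external ingredients are the Epstein--Penner decomposition, basic invariant theory, and Neumann's combinatorial Theorem \ref{neumann}; all three are also used in \cite{BB}. Every tensor identity is proved below. From \cite{GT,AGT} we take only the definition of $\Hh_N(M)$.

\subsection{Relation with earlier work}
As far as we know, the proof in \cite{BB} is the only one available; see \cite{BBA} for a recent account. The tensors, the charges and the matrices $\sS,\sT$ that express tetrahedral symmetry come from Kashaev \cite{K} and from \cite{Top,GT}. Proving the five-term identity by conjugation and determinants is the method of Faddeev and Kashaev \cite{FK}. The determinant formulas of Lemma \ref{det} are versions of identities in \cite{KMS} and \cite[Lemma 8.3]{GT}.

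The recursion \eqref{rec}, and the use of one Weyl operator for each edge, are root-of-unity forms of Dimofte's quantum gluing \cite{D}. The brackets in our normalization are Ptolemy coordinates \cite{GTZ}, and play the role of the edge weights of \cite{K}. Cone subdivisions appear in \cite{PP}, and moves between Epstein--Penner subdivisions in \cite{GHRS}. Phases of cyclic dilogarithms have recently been studied in \cite{I,MS}. The absence of signs was obtained in \cite[Section 8]{BB} for patterns carried by branched triangulations.

\subsection{Plan of the paper}
Section \ref{s-triang} contains the combinatorics. We define the state sums in Section \ref{s-tensors}, prove their invariance in Section \ref{s-inv}, and deduce Theorem \ref{main} in Section \ref{s-cusped}.

\smallskip
{\bf Notations.} We put $N=2m+1$, $\zeta=e^{2\pi i/N}$ and $q=e^{-\pi i/N}$. In exponents of $\zeta$, the symbol $1/2$ means the inverse of $2$ mod $N$. Thus $q^N=-1$ and $q=-\zeta^{m}=-\zeta^{-1/2}$. Tensor indices run over $\Z/N$, and $\delta(n)$ is $1$ for $n=0$ and $0$ otherwise. The group of $n$-th roots of unity is $\mu_n$, and $\equiv$ denotes equality up to a factor in $\mu_N$.

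\section{Decorated triangulations}\label{s-triang}

\subsection{Cross-ratios and the set $\Omega(M)$}
An ordering $b$ of the vertices $0,1,2,3$ of an oriented tetrahedron has a sign $*_b=\pm1$. Place the vertices at distinct points of $\C\mathbb{P}^1$, lift them to vectors $x_j\in\C^2$, and put $[jk]=\det(x_j,x_k)$. If $*_b=+1$, the {\it cross-ratios} at the edges $01$, $12$, $02$, and at the opposite edges, are respectively
\begin{equation}\label{cross}
z=\frac{[03][12]}{[02][13]},\qquad z'=\frac{[02][13]}{[01][23]},\qquad z''=-\frac{[01][23]}{[03][12]} .
\end{equation}
If $*_b=-1$, they are the inverses of these expressions. We have $zz'z''=-1$ and $z''=1-1/z$. For every labelling of edges we use primes in the same way.

Let $X^*(M)\subset X(M)$ be the Zariski open set where $r$ is irreducible and is non-trivial on $\pi_1(\partial V)$. Over this set the quotient is geometric. Indeed, irreducible representations are stable points for the conjugation action, and $(r,\xi)\mapsto r$ is a finite map there. So invariant open sets of pairs, and invariant regular functions on them, descend to $X^*(M)$.

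A pair $(r,\xi)$ defines an equivariant map from the cusps of the universal cover of $M$ to $\C\mathbb{P}^1$. Let $T$ be an ideal triangulation of $M$. We say that $\rho\in X^*(M)$ is {\it $T$-regular} if this map separates the ends of every lifted edge. The condition is Zariski open, and on this open set the cross-ratios of the tetrahedra of $T$ are regular functions of $\rho$.

Recall that $M$ has a canonical decomposition into finitely many convex ideal polyhedra \cite{EP}, which we call {\it cells}.

\begin{defi}{\rm $\Omega(M)$ is the set of $\rho\in X_0(M)\cap X^*(M)$ whose equivariant map is injective on the vertex set of every lifted cell.}
\end{defi}

This set is canonical and Zariski open, and it contains $\rho_{\rm hyp}$.

\subsection{Decorations and weights}
Let $A$ be an abelian group and $\tau\in A$. Consider a function $d$ from the edges $E$ of the abstract tetrahedra of $T$ to $A$, equal on opposite edges, with $d+d'+d''=\tau$ on each tetrahedron. Its {\it total} at an edge $e$ of $T$ is $\sum_{E\to e}d(E)$, summed over the abstract edges identified to $e$. We call $d$ a {\it $\tau$-decoration} if all totals equal $2\tau$. We use three cases, the last two written multiplicatively:
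\begin{itemize}
\item a {\it charge} $c$ is a $1$-decoration in $\Z$;
\item the cross-ratios $z$ of a $T$-regular $\rho$ form a $(-1)$-decoration in $\C^*$;
\item a system of {\it $q$-shapes} over $\rho$ is a $q$-decoration $u$ in $\C^*$ with $u^N=z$.
\end{itemize}

A normal loop in the cusp triangulation cuts off one corner of each triangle that it crosses. Add the labels of these corners, with a sign $\pm$ according to the side on which they lie. This defines a class $k(d)\in H^1(\partial V;A)$. The signs are chosen so that $k(z)=\hol_\rho$.

Likewise a normal loop in $T$ passes one edge of each tetrahedron that it crosses, the edge shared by the entry and exit faces. For integer decorations, the sum of these labels mod $2$ defines $h(d)\in H^1(V;\Z/2)$. The {\it weight} of a charge is $(h(c),k(c))$. See \cite{N} for these standard constructions.

Let $J$ be the group of integer functions $d$ as above with $d+d'+d''=0$, with no condition on totals. Taking totals gives a map $\beta^*$ from $J$ to the group $\Z^{E(T)}_0$ of integer functions with sum zero on the edges of $T$. Given an abstract edge $E$, order its tetrahedron positively so that $E=01$. Let $\beta(E)\in J$ take the values $(0,-1,1)$ on the pairs of $01,12,02$ in this tetrahedron, and $0$ elsewhere. Put $\beta(e)=\sum_{E\to e}\beta(E)$.

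\begin{teo}[Neumann {\cite[Theorems 4.2, 5.1 and Lemma 6.1]{N}}]\label{neumann}
The sequence $\Z^{E(T)}\xrightarrow{\beta}J\xrightarrow{\beta^*}\Z^{E(T)}_0$ is a complex, and the cokernel of $\beta^*$ is a finite $2$-group. The map $(h,k)$ is an isomorphism from $\ker\beta^*/{\rm im}\,\beta$ onto the group of pairs in $H^1(V;\Z/2)\times H^1(\partial V;\Z)$ with $k=i^*h$ mod $2$. Moreover $T$ has a charge.
\end{teo}

\begin{lem}\label{torsor}
(1) Every weight $(h_c,k_c)$ is that of a charge. Two charges with the same weight differ by an element of ${\rm im}\,\beta$.

(2) If $\rho$ is $T$-regular and $\kappa^N=\hol_\rho$, there are $q$-shapes $u$ over $\rho$ with $k(u)=\kappa$. Any two such systems differ by a factor $\zeta^{x}$ with $x\in{\rm im}\,\beta$.
\end{lem}

\Dim (1) is immediate. For (2), reduce the complex mod $N$. As $N$ is odd, the universal coefficient theorem shows that $\beta^*$ becomes onto, and that $k$ identifies the middle homology with $H^1(\partial V;\Z/N)$.

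Choose $N$-th roots of the cross-ratios with product $q$ in each tetrahedron. Their totals have the form $q^2\zeta^{y(e)}$. Since $T$ has as many edges as tetrahedra, $\sum_e y(e)=0$ mod $N$. So $y=\beta^*(x)$ mod $N$ for some $x$, and multiplying the roots by $\zeta^{-x}$ gives $q$-shapes. The $q$-shapes over $\rho$ therefore form a torsor under the kernel of $\beta^*$ mod $N$. Finally $k(u)^N=\hol_\rho$ and $k(u\zeta^x)=k(u)\zeta^{k(x)}$. \cvd

\subsection{Transits}
A $2\to3$ move $T\to T'$ retriangulates a bipyramid. Call its poles $1,3$ and its other vertices $0,2,4$, and let $\Delta^j$ be the ordered tetrahedron omitting the vertex $j$. The move replaces $\Delta^1,\Delta^3$ by $\Delta^0,\Delta^2,\Delta^4$. Exchanging the poles if necessary, we assume that all five are positive.

A {\it transit} of labels keeps the totals inside the bipyramid at its nine boundary edges, and has total $2\tau$ at the new edge $13$. Write $u_j,u_j',u_j''$ for the labels of $\Delta^j$, in multiplicative notation. The conditions at the edges $01,34,12,23,04$ are
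\begin{equation}\label{tr1}
u_3=u_2u_4,\quad u_1=u_0u_2,\quad u_3'=u_0u_4',\quad u_1'=u_0'u_4,\quad u_1'u_3'=u_2' .
\end{equation}
Since $u_ju_j'u_j''=\tau$, they imply the conditions at $03,14,02,24,13$:
\begin{equation}\label{tr2}
u_1''=u_2''u_4',\quad u_3''=u_0'u_2'',\quad u_1u_3''=u_4'',\quad u_1''u_3=u_0'',\quad u_0''u_2'u_4''=\tau^2 .
\end{equation}

\begin{lem}\label{transit}
Every decoration of $T$ has a transit to $T'$, with the same classes $k$ and $h$. If $\rho$ is regular for $T$ and $T'$, every system of $q$-shapes over $\rho$ has a transit which is again such a system.
\end{lem}

\Dim Choose $u_2$ freely and solve \eqref{tr1}. For $q$-shapes, take for $u_2$ an $N$-th root of $z_2$. Then $u^N=z$ on $T'$, because the cross-ratios also satisfy \eqref{tr1}.

The link of a vertex of the bipyramid is a triangle or a quadrilateral, and the move keeps the totals at its corners. An arc cutting off one corner contributes $\pm$ the total at that corner to $k$. An arc joining opposite sides of a quadrilateral contributes $\pm(t_1+t_2-\tau)$, where $t_1,t_2$ are the totals on one side of it. This holds in both triangulations, so $k$ is preserved. Any two faces of the bipyramid share a vertex. So a normal loop in $T$ can be made to cross the bipyramid only within such links, and $h$ is preserved too. \cvd

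\subsection{Cone triangulations}
Triangulate each $2$-face of the Epstein--Penner decomposition by diagonals. The boundary of each abstract cell becomes a simplicial sphere $\Sigma$. For a vertex $v$ of $\Sigma$, the triangles not containing $v$ form a disk $D_v$. The cone $C_v(\Sigma)=v*D_v$ is a triangulated ball with boundary $\Sigma$.

Replacing each cell by such a cone gives an ideal triangulation of $M$, which we call a {\it cone triangulation}. At $\rho_{\rm hyp}$ its tetrahedra are positively oriented or flat.

\begin{lem}\label{cone}
Any two cone triangulations are connected by $2\leftrightarrow3$ moves, through triangulations $T$ such that every $\rho\in\Omega(M)$ is $T$-regular.
\end{lem}

\Dim All the edges that occur below join two distinct vertices of a cell, which gives the regularity.

{\it Changing an apex from $v$ to $w$.} Let $D^0$ be the disk formed by the triangles of $D_v$ that contain $w$. Enlarge it through disks $D^0\subset D^1\subset\dots\subset D_v$, adding one triangle at a time. This is always possible. A triangle with an edge on $D^j$ is unsuitable only if it meets $D^j$ in exactly that edge and the opposite vertex. It then encloses with $D^j$ a smaller region of $D_v$, in which we repeat the search.

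Triangulate the ball $v*D^j$ as the cone from $w$ over its boundary triangles not containing $w$, and keep the other tetrahedra of $C_v(\Sigma)$. For $j=0$ this gives $C_v(\Sigma)$, and at the end it gives $C_w(\Sigma)$. Let $xyt$ be the triangle added to $D^j$. If it is attached along $xy$, the step is the $2\to3$ move on $wvxy$ and $vxyt$. If it is attached along $xy$ and $yt$, the step is the $3\to2$ move on $wvxy$, $wvyt$ and $vxyt$.

{\it Flipping a diagonal $xy$ of a $2$-face to $x'y'$.} On one side of the $2$-face, move the apex to $x'$. The cone is then the union of the flat tetrahedron $\theta=xyx'y'$ and of the cone from $x'$ for the flipped sphere. Set $\theta$ aside. On the other side of the $2$-face, move the apex to $x$. The union of that cone with $\theta$ is the cone from $x$ for the flipped sphere. This also works when both sides belong to the same cell. Since flips connect all triangulations of a polygon, the lemma follows. \cvd

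\section{Tensors and state sums}\label{s-tensors}

\subsection{Face matrices}
Put $\gamma(n)=\zeta^{n^2/2}$, $\eta=\prod_n\gamma(n)$ and $\epsilon=(-1)^m$. Then $\eta^3=1$. Define symmetric matrices
$$\sF_{jk}=\zeta^{jk},\qquad \sT_{jk}=\gamma(j)\,\delta(j+k),\qquad \sS=\lambda\sF,$$
where $\lambda$ is chosen so that $\det(\sS\sT)=1$. The permutation $n\mapsto-n$ has sign $\epsilon$. Hence
\begin{equation}\label{dets}
\det\sT=\epsilon\eta,\qquad \det\overline{\sF}=\epsilon\det\sF,\qquad \lambda^{-N}=\epsilon\eta\det\sF .
\end{equation}
The matrices $\sT\sS^{-1}\sT$ and $\sS\sT^{-1}\sS$ are both multiples of $(\gamma(j-k))$, and both have determinant $\epsilon$. Therefore
\begin{equation}\label{braid}
\sT\sS^{-1}\sT\equiv\sS\sT^{-1}\sS .
\end{equation}

Consider an oriented triangle, with an ordering of its vertices of sign $s=\pm1$. To the exchange of the first two vertices associate $\sT^{s}$, and to the exchange of the last two associate $\sS^{s}$. Each exchange reverses $s$. By \eqref{braid}, every change of ordering thus has a {\it face matrix}, well defined up to $\mu_N$.

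Reversing the orientation of the triangle replaces each face matrix by its inverse transpose. So the pairing $\sum_n f(n)g(n)$ between the two orientations of a triangle does not depend on the ordering, provided that the same one is used on both sides.

\subsection{Tetrahedral tensors}
Let $\Delta$ be an oriented tetrahedron with vertices at distinct points of $\C\mathbb{P}^1$. Give it $N$-th roots $u$ of its cross-ratios with $uu'u''=q$. For an ordering $b$ of sign $*=*_b$, put $w=u(01)^{*}$, $w'=u(12)^*$ and $w''=u(02)^{*}$. Consider the recursion
\begin{equation}\label{rec}
(1-\zeta^{-n}/w)\,\varphi(n)=w''\,\varphi(n-*),\qquad n\in\Z/N .
\end{equation}
Since $1-w^{-N}=(w'')^N\neq0$, its solutions form a line. For any function $\varphi$ on $\Z/N$ set
$$D(\varphi)=\det\big(\varphi(j-k)\big)=\prod_{x\in\mu_N}\ \sum_n\varphi(n)x^n=\prod_n(\sF\varphi)(n).$$

\begin{lem}\label{det}
Let $b$ be positive, and let $\varphi\neq0$ solve \eqref{rec}. Put $\psi=\varphi/\gamma$ and $\Pi=\prod_n\psi(n)$. Then
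\begin{equation}\label{Dphi}
D(\varphi)=\epsilon\eta^2(z')^m\,\Pi\,\det\sF\neq0 .
\end{equation}
Moreover $\sT^{-1}\varphi$ solves \eqref{rec} for the orderings obtained from $b$ by the transpositions $(01)$ and $(23)$, $\sS^{-1}\varphi$ solves it for $(12)$, and
$$D(\sT^{-1}\varphi)=z^mD(\varphi),\qquad D(\sS^{-1}\varphi)=(z')^{-m}D(\varphi).$$
\end{lem}

\Dim As $uu'u''=-\zeta^{-1/2}$, the recursion is equivalent to
\begin{equation}\label{psi}
\psi(n-1)=u'(1-u\zeta^n)\,\psi(n).
\end{equation}
Since $(\sT^{-1}\varphi)(n)=\psi(-n)$, this is \eqref{rec} for $\sT^{-1}\varphi$, with $*=-1$ and $(w,w'')=(1/u,1/u')$. The Fourier transform of \eqref{rec} shows that $\chi=\sS^{-1}\varphi$ satisfies $(1-u''\zeta^{-n})\chi(n)=u^{-1}\chi(n+1)$. This is \eqref{rec} with $*=-1$ and $(w,w'')=(1/u'',1/u)$. These are the required parameters.

For $0\le j,k<N$, equation \eqref{psi} gives
$$\psi(j-k)=\psi(j)\,(u')^k\prod_{t=0}^{k-1}(1-u\zeta^{j-t}),\qquad
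\zeta^{-jk}\psi(j-k)=\psi(j)\,(u')^k\prod_{t=0}^{k-1}(\zeta^{-j}-u\zeta^{-t}).$$
The first product is a polynomial of degree $k$ in $\zeta^j$, with leading coefficient $(-u)^k\zeta^{-k(k-1)/2}$. The second is monic of degree $k$ in $\zeta^{-j}$. Column operations therefore reduce both matrices to Vandermonde matrices:
$$\det\big(\psi(j-k)\big)=\epsilon\eta^{-1}(zz')^m\,\Pi\det\sF,\qquad
\det\big(\zeta^{-jk}\psi(j-k)\big)=\epsilon\,(z')^m\,\Pi\det\sF .$$
The first determinant is $D(\sT^{-1}\varphi)$. The second is $\eta^{-2}D(\varphi)$, because $\gamma(j-k)=\gamma(j)\gamma(k)\zeta^{-jk}$. Finally $D(\sS^{-1}\varphi)=\lambda^{-N}\prod_n\varphi(n)=\lambda^{-N}\eta\,\Pi$. We conclude by \eqref{dets} and $\eta^3=1$. \cvd

Now give $\Delta$ integers $c$, equal on opposite edges, with $c+c'+c''=1$. Orient its six edges arbitrarily, with no reference to $b$. Let $[E]$ be the bracket of the oriented edge $E$, and put
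$$P(\Delta)=\prod_E[E]^{c(E)} .$$
The ratio $[02][13]/P(\Delta)$ has degree zero in each vector $x_j$ and is $GL(2,\C)$-invariant. So it is a monomial in the cross-ratios, up to sign.

\begin{defi}\label{defR}{\rm
Let $\varphi_b$ be the solution of \eqref{rec}, unique up to $\mu_N$, such that
\begin{equation}\label{norm}
D(\varphi_b)=\left(\frac{[02][13]}{P(\Delta)}\right)^{m}.
\end{equation}
The {\it tetrahedral tensor} is $\Rr(\Delta,b)=K^{*_b}_{\varphi_b}$, where
$$K^{\pm}_\varphi(n_0,n_1,n_2,n_3)=\zeta^{\pm(n_1n_3-n_2^2/2)}\,\varphi(n_2-n_3)\,\delta(n_0-n_1+n_2).$$
The index $n_j$ belongs to the face $F_j$ opposite to the vertex $j$. This face has the boundary orientation, so the ordering induced on it by $b$ has sign $(-1)^j*_b$.}
\end{defi}

\begin{prop}\label{sym}
For any two orderings $b$ and $b'$, the four face matrices carry $\Rr(\Delta,b)$ to $\Rr(\Delta,b')$, up to $\mu_N$.
\end{prop}

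\Dim It suffices to treat an adjacent transposition. As the statement is symmetric in $b$ and $b'$, we may take $b$ positive. The transpositions $(01)$ and $(23)$ multiply $[02][13]$ by $z$, and $(12)$ multiplies it by $1/z'$. None of them changes $P(\Delta)$. So, with $\varphi=\varphi_b$, Lemma \ref{det} gives $\varphi_{b'}\equiv\sT^{-1}\varphi$ in the first two cases and $\varphi_{b'}\equiv\sS^{-1}\varphi$ in the third.

The transposition $(01)$ exchanges $F_0,F_1$ and applies $\sT,\sT^{-1}$ to $F_2,F_3$. The transposition $(23)$ exchanges $F_2,F_3$ and applies $\sS,\sS^{-1}$ to $F_0,F_1$. The results are
$$\frac{\gamma(n_2)}{\gamma(n_3)}K^+_\varphi(n_1,n_0,-n_2,-n_3)\qquad{\rm and}\qquad \frac1N\sum_{a,a'}\zeta^{n_0a-n_1a'}K^+_\varphi(a,a',n_3,n_2).$$
Both equal $\zeta^{-n_0n_3}\gamma(n_3)^{-1}\varphi(n_3-n_2)\,\delta(n_0-n_1+n_2)$. On substituting $n_0=n_1-n_2$, this becomes $K^-_{\sT^{-1}\varphi}$.

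The transposition $(12)$ exchanges $F_1,F_2$ and applies $\sT,\sS^{-1}$ to $F_0,F_3$. The result is
$$\frac{\gamma(n_0)}{\lambda N}\sum_a\zeta^{-n_3a}K^+_\varphi(-n_0,n_2,n_1,a)
=\frac{\gamma(n_0)}{\gamma(n_1)}\,\zeta^{n_1(n_2-n_3)}\,(\sS^{-1}\varphi)(n_2-n_3)\,\delta(n_0-n_1+n_2).$$
The same substitution turns it into $K^-_{\sS^{-1}\varphi}$. \cvd

\subsection{Globalization}
Let $T$ be an ideal triangulation with $q$-shapes $u$ and a charge $c$.

\begin{defi}\label{defSS}{\rm
Orient the edges of $T$. Order the vertices of each tetrahedron and, independently, those of each $2$-face. Convert the tetrahedral tensors to the chosen orderings of their faces by the face matrices. The {\it state sum} $\Hh_N(T,u,c)\in\C/\mu_N$ is the product of the resulting tensors, summed over one index for each $2$-face of $T$.}
\end{defi}

The orderings of the tetrahedra are immaterial by Proposition \ref{sym}, and those of the faces by the invariance of the pairing. The charge and the edge orientations enter $\Hh_N^N$ only through the factor $\prod_\Delta P(\Delta)^{-m}$. Reversing an edge $e$ multiplies $\prod_\Delta P(\Delta)$ by $(-1)^{\sum_{E\to e}c(E)}=1$. So $\Hh_N(T,u,c)$ is well defined.

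Of the conditions on totals, this uses only that those of $c$ are even. The definition therefore also applies to triangulations with additional vertices, which occur in Section \ref{s-branched}.

\section{State sum invariance}\label{s-inv}

\subsection{Changing the decorations}

\begin{prop}\label{gauge}
For fixed $T$ and $\rho$, the state sum $\Hh_N(T,u,c)$ depends only on $k(u)$ and on the weight of $c$.
\end{prop}

\Dim By Lemma \ref{torsor} it is enough to consider the changes $c\mapsto c+\beta(e)$ and $u\mapsto u\zeta^{\beta(e)}$.

{\it Charges.} Lift $e$ to an edge $vv'$ of the universal cover, surrounded by the positive tetrahedra $vv'y_jy_{j+1}$. Choose a vector for each of these vertices. Adding $\beta(e)$ to $c$ multiplies $\prod_\Delta P(\Delta)$ by
$$\prod_j\frac{[vy_j]\,[v'y_{j+1}]}{[v'y_j]\,[vy_{j+1}]},$$
where each bracket is taken with the chosen orientation of its edge. This product telescopes to $1$.

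{\it $q$-shapes.} Put $(\sZ f)(n)=\zeta^nf(n)$. Given a side $E$ of an oriented triangle, take an ordering with $E=01$, of sign $s$. Let $\sZ_E$ act as $\sZ^s$ in this ordering, and transport it to the other orderings by the face matrices. Since $\sT\sZ\sT^{-1}=\sZ^{-1}$, it is well defined. Two properties follow at once:
\begin{itemize}
\item applying $\sZ_E$ on both sides of a face preserves the pairing;
\item the operators of two sides commute up to $\mu_N$, because in a suitable ordering one is $\sZ^{\pm1}$ and the other is a shift.
\end{itemize}
Let $E$ be an edge of a tetrahedron, ordered positively with $E=01$. Apply $\sZ_E$ to the two faces $F_2,F_3$ that contain $E$. This multiplies the tensor by $\zeta^{n_2-n_3}$, that is, it replaces $\varphi_b(n)$ by $\zeta^n\varphi_b(n)$. The new function has the same $D$, and it solves \eqref{rec} with $u''$ replaced by $\zeta u''$. So the new tensor is the one associated with $u\zeta^{\beta(E)}$.

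Do this for every $E\to e$. Each face of $T$ receives the same operators from its two sides, so the state sum is unchanged. \cvd

\subsection{The five-term identity}
Regard $K^+_\varphi$ as an operator from functions of $(n_3,n_1)$ to functions of $(n_2,n_0)$, and $K^-_\varphi$ as an operator in the other direction. Put
$$(Gf)(x,y)=\zeta^{xy+x^2/2}f(x,x+y),\qquad (Af)(x,y)=\zeta^{-y}f(x-1,y),\qquad \Phi(x)=\sum_n\varphi(n)x^n .$$
Substitution gives
\begin{equation}\label{oper}
K^+_\varphi=G\,\Phi(A),\qquad K^-_\varphi=\Phi(A^{-1})\,G^{-1}.
\end{equation}
For a positive ordering, \eqref{rec} reads
\begin{equation}\label{func}
\Phi(\zeta^{-1}x)=u(1-u''x)\,\Phi(x),\qquad x\in\mu_N .
\end{equation}
Hence, for operators $B,C$ with $B^N=1$,
\begin{equation}\label{conj}
\begin{array}{ll}
\Phi(B)\,C\,\Phi(B)^{-1}=u\,C(1-u''B)&{\rm if}\ CB=\zeta BC,\\[2pt]
\Phi(B)^{-1}C\,\Phi(B)=u\,(1-u''B)C&{\rm if}\ BC=\zeta CB .
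\end{array}
\end{equation}

\begin{prop}\label{pentagon}
A $2\to3$ transit of $(u,c)$, with the five vertices at distinct points of $\C\mathbb{P}^1$, does not change the state sum.
\end{prop}

\Dim Use the orderings of the tetrahedra $\Delta^j$ fixed before \eqref{tr1}, and let $\Rr^j=G\Phi_j(A)$ be their tensors. Regard both sides as operators from the faces $012,023,034$ to the faces $014,124,234$. With subscripts indicating the variables acted on, we must show that
$$\Rr^3_{12}\Rr^1_{23}\equiv\Rr^0_{23}\Rr^2_{13}\Rr^4_{12}.$$
Put $\sU=A_{12}$, $\sV=A_{23}$ and $\sW=\zeta^{1/2}\sU\sV$. Their $N$-th powers are $1$, and
$$\sV\sU=\zeta\sU\sV=\zeta^{1/2}\sW,\qquad \sV\sW=\zeta\sW\sV,\qquad \sW\sU=\zeta\sU\sW .$$
From the definitions, $(G_{13}G_{12}f)(x,y,t)=\zeta^{x(x+y+t)}f(x,x+y,x+t)$. Direct substitution then shows that $G_{12}G_{23}=G_{23}G_{13}G_{12}$, that $\sU$ commutes with $G_{23}$, that $\sV$ commutes with $G_{13}G_{12}$, and that $A_{13}G_{12}=G_{12}\sW$. So the claim reduces to $L\equiv L'$, where
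$$L=\Phi_3(\sU)\Phi_1(\sV),\qquad L'=\Phi_0(\sV)\Phi_2(\sW)\Phi_4(\sU).$$

The last relation in \eqref{tr2} gives $u_2u_2''=-\zeta^{1/2}u_0''u_4''$. Conjugate $\sV$ successively by $\Phi_4(\sU)$, $\Phi_2(\sW)$, $\Phi_0(\sV)$, using \eqref{conj} and \eqref{tr1}:
\begin{align*}
\sV&\mapsto u_4(\sV-\zeta^{1/2}u_4''\sW)\mapsto u_3\sV-\zeta^{1/2}u_4u_4''(1-u_0''\sV)\sW\\
&\mapsto u_3\sV-\zeta^{1/2}\frac{u_4u_4''}{u_0}\sW=u_3\sV(1-u_3''\sU)=L\sV L^{-1}.
\end{align*}
Similarly, conjugate $\sU$ successively by the inverses of $\Phi_0(\sV)$, $\Phi_2(\sW)$, $\Phi_4(\sU)$:
\begin{align*}
\sU&\mapsto u_0(\sU-\zeta^{1/2}u_0''\sW)\mapsto u_1\sU-\zeta^{1/2}u_0u_0''\,\sW(1-u_4''\sU)\\
&\mapsto u_1\sU-\zeta^{1/2}\frac{u_0u_0''}{u_4}\sW=u_1(1-u_1''\sV)\sU=L^{-1}\sU L .
\end{align*}
Thus $(L')^{-1}L$ commutes with $\sV$ and with $(1-u_1''\sV)\sU$. As $1-u_1''\sV$ is invertible, it also commutes with $\sU$. It lies in the algebra generated by $\sU$ and $\sV$, which is isomorphic to $M_N(\C)$. So it is a scalar.

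It remains to compare determinants in $M_N(\C)$. There each of $\sU,\sV,\sW$ has simple spectrum $\mu_N$, so the determinant of each factor is given by \eqref{norm}. The numerators for $L$ and $L'$ are the $m$-th powers of
$$[02][14]\cdot[03][24]\qquad{\rm and}\qquad [13][24]\cdot[03][14]\cdot[02][13].$$
They differ by $[13]^{2m}$. So do the denominators, because the transit keeps the totals of $c$ and has total $2$ at the edge $13$. Hence $\det L=\det L'$, and the scalar lies in $\mu_N$. \cvd

\subsection{Branched triangulations}\label{s-branched}
This subsection serves only to compare our state sums with the original ones.

\begin{lem}\label{inverse}
Let $\varphi^+$ and $\varphi^-$ be non-zero solutions of \eqref{rec}, for a positive and a negative ordered tetrahedron with the same $w$ and $w'$. Then $K^-_{\varphi^-}K^+_{\varphi^+}$ is a scalar, whose $N$-th power is $D(\varphi^+)D(\varphi^-)$.
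\end{lem}

\Dim Let $u,u',u''$ be the $q$-shapes of the positive tetrahedron. The negative one has $w=u$ and $w''=\zeta u''$. So $\Psi(x)=\Phi^-(x^{-1})$ satisfies $\Psi(x)=u(1-u''x)\Psi(\zeta^{-1}x)$. By \eqref{func}, the product $\Psi\Phi^+$ is constant on $\mu_N$. Now apply \eqref{oper}. \cvd

A {\it bubble transit} \cite[Section 2.2]{AGT} opens a face and inserts two mirror-image tetrahedra, glued to each other along the three faces at a new vertex. One side of the old face is marked. Call this side $02$ and the new vertex $1$. On $02$ and $13$, the charges of the two tetrahedra add up to $2$ and their $q$-shapes multiply to $q^2$. On the other edges these totals are $0$ and $1$.

Lemma \ref{inverse} applies, and $D(\varphi^+)D(\varphi^-)=1$ by \eqref{norm}. So contracting along $F_0$ and $F_2$ gives the identity, up to $\mu_N$, and the further trace over $F_3$ gives a factor $N$. With Proposition \ref{pentagon} we obtain:
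\begin{equation}\label{bubble}
N^{-\nu}\,\Hh_N(T,u,c)\ \ \hbox{\it is invariant under $2\leftrightarrow3$ and bubble transits,}
\end{equation}
where $\nu$ is the number of non-ideal vertices.

Let us recall the tensors of \cite{GT,AGT}. They depend on a charge and on a {\it flattening}, that is, logarithms $l(E)$ of $\pm z(E)$ forming a $0$-decoration in $\C$. (On negative tetrahedra those papers record $z^{-1}$ and $-l$.) The boundary weight of the flattening is $k_f=k(l)$. The $N$-th roots used there are the numbers $u(E)^{*_b}$, where
\begin{equation}\label{flat}
u=z\,e^{-2ml/N}\zeta^{mc}.
\end{equation}
These are $q$-shapes, and transits of $(z,l,c)$ induce transits of $(u,c)$. Put
$$g(x)=\prod_{j=1}^{N-1}(1-x\zeta^{-j})^{j/N},\qquad \psi(n)=\frac{g(w)}{g(1)}\prod_{j=1}^n\frac{1}{w'(1-w\zeta^j)} .$$
The {\it matrix dilogarithm} of a branched tetrahedron is
$$\big(w^{-c'}(w')^{c}\big)^m\,\Ll^{*_b},\qquad \Ll(n_0,\dots,n_3)=\zeta^{n_0n_3+n_3^2/2}\,\psi(n_2-n_3)\,\delta(n_0-n_1+n_2),$$
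where $\Ll^{-1}$ denotes the inverse operator.

\begin{prop}\label{compare}
If $T$ is branched, then $\Hh_N(T,u,c)$ is the total contraction of its matrix dilogarithms, up to $\mu_N$.
\end{prop}

\Dim Take all orderings and edge orientations from the branching. Then no face matrix occurs, and by \eqref{cross} the right side of \eqref{norm} is $(w^{-c'}(w')^c)^{mN}$.

We have $\Ll=K^+_{\gamma\psi}$, and $\psi$ satisfies \eqref{psi} with $(u,u')=(w,w')$. Here $\Pi=(w')^{-mN}g(1)^{-N}$, while Vandermonde's formula gives
$$\det\sF=\prod_{0\le j<k<N}(-\zeta^j)(1-\zeta^{k-j})=\epsilon\eta\,g(1)^N .$$
So $D(\gamma\psi)=1$ by \eqref{Dphi}, which settles the positive tetrahedra. By Lemma \ref{inverse}, $\Ll^{-1}=K^-_\varphi$ for a solution $\varphi$ of the negative recursion with $D(\varphi)=1$. This settles the negative ones. \cvd

\begin{remark}{\rm
If the orderings form a weak branching, the two orderings of a face differ by a cyclic permutation. The face matrices are then multiples of powers of the face tensor $\mathcal{Q}_N$ of \cite{BB}. So our state sum is the tensor network of \cite{BB} times a root of unity, which modulo $\mu_N$ does not depend on $\rho$. This factor takes the place of the scalar $a_N(T,\tilde b)$ used there. We do not claim that the two scalars agree for every weak branching; ours is fixed by \eqref{bubble} and Proposition \ref{compare}.}
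\end{remark}

\section{Cusped manifolds}\label{s-cusped}

\noindent{\bf Proof of Theorem \ref{main}.} Fix a weight $(h_c,k_c)$ and a point $(\rho,\kappa)\in\tilde\Omega(M)_N$. Let $T$ be an ideal triangulation such that $\rho$ is $T$-regular. By Lemma \ref{torsor}, $T$ carries a charge $c$ of this weight, and $q$-shapes $u$ over $\rho$ with $k(u)=\kappa$. By Proposition \ref{gauge}, the state sum does not depend on $u$ and $c$; denote it by $\Hh_T(\rho,\kappa)$.

By Lemma \ref{transit} and Proposition \ref{pentagon}, $\Hh_T(\rho,\kappa)$ is unchanged by $2\leftrightarrow3$ moves that keep $\rho$ regular. By Lemma \ref{cone} it therefore has a common value $\Hh(\rho,\kappa)$ on all cone triangulations. This family of triangulations is canonical, so $\Hh$ is an invariant. For a pattern we set
\begin{equation}\label{kappa}
\Hh_N(V,\rho,(h,k))=\Hh(\rho,\kappa),\qquad \kappa=\hol_\rho\cdot e^{-2mk_f/N}\zeta^{mk_c}.
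\end{equation}
We have $\kappa^N=\hol_\rho$, because $e^{k_f}=\pm\hol_\rho$. By \eqref{flat}, $\kappa$ is the class $k(u)$ produced by any flattening and charge with the given weights.

\smallskip
{\it The hyperbolic point.} Recall how $\Hh_N(M)$ is defined (\cite[Section 6]{GT}, \cite[Section 6.2]{AGT}). One starts from a triangulation of $M$ by positively oriented or flat ideal tetrahedra, with a flattening and a charge of weight zero. One makes it branched by $2\to3$ transits and, if necessary, bubble transits. Then $\Hh_N(M)$ is $N^{-\nu}$ times the contraction of the matrix dilogarithms, taken modulo $\mu_{2N}$. We may start from a cone triangulation. By Proposition \ref{compare} and \eqref{bubble}, the resulting number equals $\Hh(\rho_{\rm hyp},1)$, even modulo $\mu_N$. This proves (1).

\smallskip
{\it Regularity.} Fix $h_f$ as well. For given $\rho$, the class $k_f$ ranges over a coset of $2\pi iH^1(\partial V;\Z)$. Adding $2\pi ix$ to $k_f$ multiplies $\kappa$ by $\zeta^x$. So \eqref{kappa} maps the patterns onto $\tilde\Omega(M)_N$, and it remains to show that $\Hh^N$ is regular.

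Fix a cone triangulation $T$ and a charge $c$. The pairs $(\rho,u)$, where $\rho\in\Omega(M)$ and $u$ is a system of $q$-shapes over $\rho$, form a finite \'etale covering $Y$ of $\Omega(M)$. On each tetrahedron, the solution $\varphi$ of \eqref{rec} with $\varphi(0)=1$ is regular on $Y$, and $D(\varphi)$ does not vanish. So $\varphi_b=t\varphi$ with $t^N$ regular on $Y$. Hence $\Hh_N(T,u,c)^N$ is regular on $Y$.

The map $(\rho,u)\mapsto(\rho,k(u))$ from $Y$ to $\tilde\Omega(M)_N$ is finite \'etale. It is onto by Lemma \ref{torsor}, and our function is constant on its fibres. So $\Hh^N$ is the trace of a regular function divided by the degree, and is regular. This proves (2). \cvd

The same invariants can be computed on the other triangulations considered in \cite{BB}. This complement is not needed for Theorem \ref{main}.

\begin{prop}
Let $T$ be an ideal triangulation such that $\rho_{\rm hyp}$ is $T$-regular, with cross-ratios of non-negative imaginary part. Then $\Hh_T(\rho,\kappa)=\Hh(\rho,\kappa)$ for every $T$-regular $\rho\in\Omega(M)$.
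\end{prop}

\Dim Call a triangulation {\it essential} if each lifted edge joins distinct cusps, that is, if $\rho_{\rm hyp}$ is regular for it. Kalelkar, Schleimer and Segerman \cite{KSS} proved the following. The essential triangulations that admit at least one $2\to3$ move to an essential triangulation are connected by $2\leftrightarrow3$ moves through essential triangulations.

Both $T$ and the cone triangulations admit such a move. Indeed, take a non-flat tetrahedron and a different tetrahedron adjacent to it. If their opposite vertices coincided, the second would be negatively oriented.

So $\Hh_T=\Hh$ over the Zariski open set of those $\rho$ which are regular for each triangulation of a connecting sequence. This set contains $\rho_{\rm hyp}$, hence is dense. The $N$-th powers of both sides are regular, and the equality extends. \cvd

\end{document}
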